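\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Sb}{\mathcal{S}_b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A short proof of the $1/H$-variation formula]{A short proof of the $1/H$-variation formula for the divergence integral with respect to a Hermite process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of \v{C}oupek, K\v{r}\'i\v{z}, and Svoboda that identifies the $1/H$-variation of the divergence integral with respect to a Hermite process of any order. The expansion of the multiple divergence and the estimates of its terms are replaced by one orthogonal projection.
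\end{abstract}

\keywords{Hermite process, $p$-variation, divergence integral, Malliavin calculus.}
\subjclass[2020]{60G22; 60H07}

\maketitle

\section{Introduction}

The $p$-variation measures how irregular the paths of a random process are, and it underlies many estimators for models with fractional noise. Fix $T\in(0,\infty)$ and let $\Pi_n$ be the family of the dyadic intervals $[Ti2^{-n},T(i+1)2^{-n})$, $0\le i<2^n$. For a process $X=(X_t)_{t\in[0,T]}$ and an interval $J=[s,t)$, write $X(J):=X_t-X_s$, and for $p>0$ put
\[
V^p_{n,T}(X):=\sum_{J\in\Pi_n}|X(J)|^p .
\]
The limit of these sums in probability, when it exists, is the \emph{$p$-variation} of $X$.

For the fractional Brownian motion (FBM) $B^H$, the limit is finite and non-zero precisely when $p=1/H$; see Rogers \cite{Rog97}. The divergence integral $\int_0^\bullet g_s\,\delta B^H_s$ of a suitable random integrand has the $1/H$-variation $\E|B_1^H|^{1/H}\int_0^T|g_s|^{1/H}\dd s$. This is due to Guerra and Nualart \cite{GN05} for $H>1/2$ and to Essaky and Nualart \cite{EN15} for $H<1/2$.

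The Hermite process (HP) $Z^{H,k}$ of order $k\in\N$ with Hurst parameter $H\in(1/2,1)$ is the counterpart of the FBM in the $k$th Wiener chaos; see \cite{DM79,Taq79,Tud13}. Its $1/H$-variation is computed in \cite[Proposition 6]{AT20}, and the divergence integral for $k=2$ is developed in \cite{Tud08,CDD22}. \v{C}oupek, K\v{r}\'i\v{z}, and Svoboda \cite{CKS25} constructed the integral for all $k$ and proved that
\begin{equation}\label{eq:intro}
V_{n,T}^{1/H}\left(\int_0^\bullet g_s\,\delta Z^{H,k}_s\right)\ \xrightarrow[n\to\infty]{L^1(\Omega)}\ \E|Z_1^{H,k}|^{1/H}\int_0^T|g_s|^{1/H}\dd s
\end{equation}
for every $g\in L^{1/H}([0,T];\DD^{k,1/H})$. We give a short proof of this theorem under the same hypothesis.

The obstacle is that a random factor $F$ cannot be taken out of the multiple divergence $\delta^k(Ff)$. In \cite{CKS25}, this divergence is expanded into $k+1$ terms (compare \cite[Lemma 2.1]{NN10}). The middle terms are written as mixtures of integrals with respect to HPs of lower order, the deterministic case of \eqref{eq:intro} is applied to them, and the passage to the limit is justified by an iterated estimate of singular integrals. The argument also calls for a dense class of random variables with pointwise bounded derivatives.

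None of these steps is needed here. A smooth random variable $F$ depends on finitely many directions of the noise, and if the kernel $f$ is orthogonal to those directions in each variable, then $\delta^k(Ff)=F\delta^k(f)$ exactly. The kernel of a short increment of the HP has this property up to a small relative error. Hence, on short intervals, the integral of $F$ is close to $F$ times the increment of the HP (Lemma \ref{lem:key}), and \eqref{eq:intro} follows from the ergodic theorem.

The construction of the integral is that of \cite{CKS25}, the approximation by step integrands goes back to \cite{GN05}, and the ergodic argument is the one used for the FBM in \cite{Rog97}. We include their proofs. Our contribution is the proof of Lemma \ref{lem:key}, which has two precedents. \"Ust\"unel and Zakai \cite{UZ89} showed that multiple integrals are independent exactly when the first contraction of their kernels vanishes. In \cite{Aya20,AyT24,ALT26}, increments of the HP are split into independent main parts and small remainders by restricting the kernels to cubes, and the remainders are estimated by singling out one factor of the kernel, as we also do. The results that we use without proof are the Meyer and Hardy--Littlewood--Sobolev inequalities, the moving-average representation of the HP, and the ergodic theorem.

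\emph{Organization of the article.} Section \ref{sec:prelim} fixes the notation and defines the integral. The theorem is stated and proved in Section \ref{sec:main}. Appendix \ref{sec:app} contains the two standard computations on which the definition of the integral rests.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
From now on, $H\in(1/2,1)$ and $k\in\N$ are fixed, and
\[
p:=\frac1H\in(1,2),\qquad b:=\frac{1-H}{k},\qquad a:=\frac12-b\in\left(0,\frac12\right).
\]
We write $A\lesssim B$ for $A\le cB$ and $A\propto B$ for $A=cB$, where $c\in(0,\infty)$ depends only on $H$, $k$, and $T$ unless stated otherwise. An \emph{interval} is a set $J=[s,t)$ with $0\le s<t\le T$, and $|J|:=t-s$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. We put $\HH:=L^2([0,T])$, so that $\HH^{\otimes m}=L^2([0,T]^m)$ and $\HH^{\otimes0}=\R$, and we use $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product in all these spaces. The contraction of a symmetric $f\in\HH^{\otimes k}$ with $e\in\HH$ is
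\[
f\otimes_1e:=\int_0^Tf(x,\bullet)\,e(x)\dd x\in\HH^{\otimes(k-1)},
\]
and $\|f\otimes_1e\|\le\|f\|\,\|e\|$ by the Cauchy--Schwarz inequality.

\subsection{Tools from the Malliavin calculus}
Let $W$ be a Wiener process on $[0,T]$ that generates the underlying $\sigma$-algebra, and let $I(h):=\int_0^Th\dd W$. The algebra $\Sb$ consists of the random variables
\begin{equation}\label{eq:F}
F=\varphi(I(h_1),\dots,I(h_r)),\qquad r\in\N,\quad h_1,\dots,h_r\in\HH,
\end{equation}
where $\varphi$ is smooth and is bounded together with all its derivatives. It is dense in $L^2(\Omega)$. The Malliavin derivatives of $F$ are
\[
D^\ell F:=\sum_{i_1,\dots,i_\ell=1}^r(\partial_{i_1}\cdots\partial_{i_\ell}\varphi)(I(h_1),\dots,I(h_r))\,h_{i_1}\otimes\dots\otimes h_{i_\ell},
\]
and $\DD^{k,p}\subset L^p(\Omega)$ is the closure of $\Sb$ in the norm $\|F\|_{k,p}:=(\sum_{\ell=0}^k\E\|D^\ell F\|^p)^{1/p}$.

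Let $U=\sum_jF_jf_j$ be a finite sum with $F_j\in\Sb$ and $f_j\in\HH^{\otimes k}$, and put $D^\ell U:=\sum_jD^\ell F_j\otimes f_j$. The divergence $\delta^k(U)$ is the element of $L^2(\Omega)$ determined by
\begin{equation}\label{eq:duality}
\E[G\,\delta^k(U)]=\E\langle D^kG,U\rangle,\qquad G\in\Sb .
\end{equation}
It satisfies the Meyer inequality (\cite[Proposition 1.5.7]{Nua06}, \cite[Theorem 2.5.5]{NP12})
\begin{equation}\label{eq:meyer}
\E|\delta^k(U)|^p\lesssim\sum_{\ell=0}^k\E\|D^\ell U\|^p .
\end{equation}

\subsection{Hermite processes}
For $u,x\in(0,T]$, let $\phi_u(x):=(u/x)^a(u-x)^{a-1}$ if $x<u$ and $\phi_u(x):=0$ otherwise. With $\mathrm B$ denoting the Beta function, define for an interval $J$ the symmetric kernel
\[
f_J(x_1,\dots,x_k):=c_{H,k}\int_J\phi_u(x_1)\cdots\phi_u(x_k)\dd u,\qquad c_{H,k}:=\left(\frac{H(2H-1)}{k!\,\mathrm B(a,2b)^k}\right)^{1/2}.
\]
The following identities are verified in the appendix.

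\begin{lemma}\label{lem:kernel}
For distinct $u,v\in(0,T]$,
\begin{equation}\label{eq:beta}
\int_0^T\phi_u(x)\dd x\propto u^a,\qquad\int_0^T\phi_u(x)\phi_v(x)\dd x=\mathrm B(a,2b)\,|u-v|^{-2b}.
\end{equation}
For every interval $J$ and every $m\in\{0,\dots,k\}$,
\begin{equation}\label{eq:scaling}
\left\|\int_J\phi_u^{\otimes m}\dd u\right\|\propto|J|^{1-mb}.
\end{equation}
\end{lemma}

In particular, $\|f_J\|\propto|J|^H$. The \emph{Hermite process} $Z=Z^{H,k}$ is defined by $Z_0:=0$ and $Z_t:=\delta^k(f_{[0,t)})$, so that $Z(J)=\delta^k(f_J)$. By \cite[Theorem 1.1]{PT10}, it has the same finite-dimensional distributions on $[0,T]$ as the multiple Wiener--It\^o integral
\begin{equation}\label{eq:MA}
\widetilde Z_t:=\widetilde c_{H,k}\int_{\R^k}\left(\int_0^t\prod_{i=1}^k(u-x_i)_+^{a-1}\dd u\right)\mathrm d\widetilde W_{x_1}\cdots\mathrm d\widetilde W_{x_k},\qquad t\ge0,
\end{equation}
where $\widetilde W$ is a two-sided Wiener process and $\widetilde c_{H,k}>0$ is such that $\E\widetilde Z_1^2=1$. The process $\widetilde Z$ is $H$-self-similar and has stationary increments. We put $C_{H,k}:=\E|\widetilde Z_1|^{1/H}$, which is the constant in \eqref{eq:intro}.

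\subsection{The divergence integral with respect to a Hermite process}
Let $\LL:=L^p([0,T];\DD^{k,p})$. A \emph{step integrand} is a finite sum $g=\sum_jF_j\one_{J_j}$ with $F_j\in\Sb$ and disjoint intervals $J_j$. Its integral is
\[
\int_0^Tg_s\,\delta Z_s:=\delta^k\Big(\sum_jF_jf_{J_j}\Big).
\]
As $J\mapsto f_J$ is additive, this is well defined and linear in $g$. The next estimate is also proved in the appendix.

\begin{lemma}\label{lem:bound}
Every step integrand $g$ satisfies $\big\|\int_0^Tg_s\,\delta Z_s\big\|_p\lesssim\|g\|_{\LL}$.
\end{lemma}

Call a step integrand \emph{dyadic} if it is constant on the intervals of some $\Pi_m$. Such integrands are dense in $\LL$, because continuous functions are dense in $\LL$ and $\Sb$ is dense in $\DD^{k,p}$. The integral therefore extends to a bounded linear operator $\LL\to L^p(\Omega)$. For $g\in\LL$, we write $\int_Jg_s\,\delta Z_s$ for the integral of $\one_Jg$. This is the increment over $J$ of the process $\int_0^\bullet g_s\,\delta Z_s$, and
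\begin{equation}\label{eq:local}
\E\left|\int_Jg_s\,\delta Z_s\right|^p\lesssim\int_J\|g_s\|_{k,p}^p\dd s .
\end{equation}

\begin{remark}
In \cite{CKS25}, the same formula is first applied only when the functions $h_i$ in \eqref{eq:F} are continuous, and it is then extended to $\LL$ by continuity. The resulting operator is the one above. Indeed, approximating each $h_i$ in $\HH$ by continuous functions approximates $F$ in $\DD^{k,p}$ by bounded convergence, so the two operators agree on a dense set.
\end{remark}

\section{$1/H$-variation of the divergence integral}\label{sec:main}

\begin{theorem}[\cite{CKS25}]\label{thm:main}
For every $g\in L^{1/H}([0,T];\DD^{k,1/H})$,
\[
V_{n,T}^{1/H}\left(\int_0^\bullet g_s\,\delta Z_s\right)\ \xrightarrow[n\to\infty]{L^1(\Omega)}\ C_{H,k}\int_0^T|g_s|^{1/H}\dd s .
\]
\end{theorem}

We need two lemmas. The first one treats the HP itself.

\begin{lemma}\label{lem:ergodic}
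Divide an interval $K$ into $N$ intervals $J_1,\dots,J_N$ of equal length. Then $\sum_{i=1}^N|Z(J_i)|^p\to C_{H,k}|K|$ in $L^1(\Omega)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By self-similarity and stationarity of increments, the sum has the same law as
\[
\frac{|K|}N\sum_{i=0}^{N-1}|\widetilde Z_{i+1}-\widetilde Z_i|^p .
\]
By \eqref{eq:MA}, $\widetilde Z_{i+1}-\widetilde Z_i$ is the functional $\widetilde Z_1$ evaluated at the shifted path $\widetilde W_{i+\bullet}-\widetilde W_i$. The unit shift is ergodic, being the shift of the i.i.d.\ sequence $(\widetilde W_{j+t}-\widetilde W_j)_{t\in[0,1]}$, $j\in\mathbb Z$. By the ergodic theorem, the displayed expression tends to $C_{H,k}|K|$ in $L^1$. Convergence in $L^1$ to a constant depends only on the laws, so the claim follows.
\end{proof}

The second lemma says that a smooth factor can be taken out of the integral over a short interval.

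\begin{lemma}\label{lem:key}
For every $F\in\Sb$, uniformly in the position of the interval $J$,
\[
\left\|\int_JF\,\delta Z_s-F\,Z(J)\right\|_p=o(|J|^H)\qquad\text{as }|J|\to0 .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $F$. For $f\in\HH^{\otimes k}$, put
\[
R(f):=\delta^k(Ff)-F\delta^k(f).
\]
The map $R$ is linear, and $\|R(f)\|_p\lesssim\|f\|$ by \eqref{eq:meyer} and the boundedness of $F$. We have to estimate $R(f_J)$. Write $F$ as in \eqref{eq:F}, let $e_1,\dots,e_d$ be an orthonormal basis of the span of $h_1,\dots,h_r$, let $P$ be the orthogonal projection of $\HH$ onto this span, and let $Q:=\Id-P$.

\emph{Step 1: $R$ vanishes on the range of $Q^{\otimes k}$.} Let $f$ lie in this range and let $G\in\Sb$. By the Leibniz rule, $D^k(FG)-FD^kG$ is a linear combination, with random coefficients, of tensor products in which at least one factor is some $h_i$. Each such product is orthogonal to $f$, since $Qh_i=0$. Using \eqref{eq:duality} twice, we get
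\[
\E[G\,\delta^k(Ff)]=\E\langle FD^kG,f\rangle=\E\langle D^k(FG),f\rangle=\E[GF\,\delta^k(f)].
\]
As $\Sb$ is dense in $L^2(\Omega)$, $R(f)=0$.

\emph{Step 2: reduction to contractions.} Apply the telescoping identity
\[
\Id^{\otimes k}-Q^{\otimes k}=\sum_{i=1}^kQ^{\otimes(i-1)}\otimes P\otimes\Id^{\otimes(k-i)}
\]
to $f_J$. Since $f_J$ is symmetric and $Q$ is a projection, each of the $k$ terms has norm at most that of $(P\otimes\Id^{\otimes(k-1)})f_J=\sum_je_j\otimes(f_J\otimes_1e_j)$. Hence, by Step 1,
\[
\|R(f_J)\|_p=\|R(f_J-Q^{\otimes k}f_J)\|_p\lesssim\|f_J-Q^{\otimes k}f_J\|\le k\sum_{j=1}^d\|f_J\otimes_1e_j\| .
\]

\emph{Step 3: $\|f_J\otimes_1e\|=o(|J|^H)$ for every $e\in\HH$.} If $|e|\le M$, then $\int_0^T\phi_u(x)|e(x)|\dd x\lesssim M$ by \eqref{eq:beta}. Thus $|f_J\otimes_1e|\lesssim M\int_J\phi_u^{\otimes(k-1)}\dd u$ pointwise, and \eqref{eq:scaling} with $m=k-1$ gives
\[
\|f_J\otimes_1e\|\lesssim M|J|^{1-(k-1)b}=M|J|^{H+b}.
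\]
For a general $e$, use this bound for $e\one_{\{|e|\le M\}}$ and the Cauchy--Schwarz inequality for the rest:
\[
|J|^{-H}\|f_J\otimes_1e\|\lesssim M|J|^b+\|e\one_{\{|e|>M\}}\| .
\]
Let $|J|\to0$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g\in\LL$, define the random seminorms
\[
S_n(g):=\left(\sum_{J\in\Pi_n}\left|\int_Jg_s\,\delta Z_s\right|^p\right)^{1/p},\qquad S(g):=\left(C_{H,k}\int_0^T|g_s|^p\dd s\right)^{1/p}.
\]
For non-negative $\xi_n,\xi\in L^p(\Omega)$, the convergence $\xi_n^p\to\xi^p$ in $L^1(\Omega)$ is equivalent to $\xi_n\to\xi$ in $L^p(\Omega)$. This follows from the H\"older inequality and $|x-y|^p\le|x^p-y^p|\le p|x-y|(x+y)^{p-1}$ for $x,y\ge0$. So we must show that $S_n(g)\to S(g)$ in $L^p(\Omega)$.

\emph{Step 1: dyadic step integrands.} Let $g=\sum_{K\in\Pi_m}F_K\one_K$ with $F_K\in\Sb$. For $n\ge m$, put
\[
A_n:=\Bigg(\sum_{K\in\Pi_m}|F_K|^p\sum_{J\in\Pi_n,\,J\subset K}|Z(J)|^p\Bigg)^{1/p}.
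\]
The variables $F_K$ are bounded, so Lemma \ref{lem:ergodic} gives $A_n^p\to S(g)^p$ in $L^1(\Omega)$, that is, $A_n\to S(g)$ in $L^p(\Omega)$. By the triangle inequality in $\ell^p$, Lemma \ref{lem:key}, and $pH=1$,
\[
\E|S_n(g)-A_n|^p\le\sum_{K\in\Pi_m}\ \sum_{J\in\Pi_n,\,J\subset K}\E\left|\int_JF_K\,\delta Z_s-F_KZ(J)\right|^p=2^n\cdot o(2^{-n})\xrightarrow[n\to\infty]{}0 .
\]
Hence $S_n(g)\to S(g)$ in $L^p(\Omega)$.

\emph{Step 2: general integrands.} Summing \eqref{eq:local} over $J\in\Pi_n$ gives $\|S_n(g)\|_p\lesssim\|g\|_{\LL}$ uniformly in $n$, and clearly $\|S(g)\|_p\lesssim\|g\|_{\LL}$. Let $g\in\LL$ and let $g'$ be a dyadic step integrand. Then
\[
|S_n(g)-S(g)|\le S_n(g-g')+|S_n(g')-S(g')|+S(g-g'),
\]
and Step 1 yields
\[
\limsup_{n\to\infty}\|S_n(g)-S(g)\|_p\lesssim\|g-g'\|_{\LL}.
\]
By density, the right-hand side can be made arbitrarily small.
\end{proof}

\appendix

\section{Proofs of the auxiliary lemmas}\label{sec:app}

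Both computations are known; see \cite{MMV01} for the FBM and \cite{CDD22,CKS25} for higher orders.

\subsection{The kernel identities}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The substitution $x=uz$ gives $\int_0^T\phi_u(x)\dd x=\mathrm B(1-a,a)\,u^a$. For $v<u$, the substitution $z=\frac{u(v-x)}{v(u-x)}$ maps $(0,v)$ onto $(0,1)$, with
\[
1-z=\frac{x(u-v)}{v(u-x)},\qquad\frac{\mathrm dz}{\mathrm dx}=-\frac{u(u-v)}{v(u-x)^2}.
\]
It gives
\[
\int_0^v\phi_u(x)\phi_v(x)\dd x=(u-v)^{2a-1}\int_0^1z^{a-1}(1-z)^{-2a}\dd z,
\]
which proves \eqref{eq:beta} because $1-2a=2b$. By the Tonelli theorem, the square of the norm in \eqref{eq:scaling} equals $\mathrm B(a,2b)^m\int_J\int_J|u-v|^{-2mb}\dd u\dd v$. This is a constant multiple of $|J|^{2-2mb}$, since $2mb\le2-2H<1$.
\end{proof}

\subsection{Boundedness of the integral}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
We use the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL01} in the form
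\[
\int_0^T\!\!\int_0^Tw(u)w(v)|u-v|^{2H-2}\dd u\dd v\lesssim\left(\int_0^Tw(u)^p\dd u\right)^{2/p},\qquad w\ge0 .
\]
Let $g=\sum_jF_j\one_{J_j}$ and $U=\sum_jF_jf_{J_j}$. By \eqref{eq:beta}, $\langle f_J,f_K\rangle\propto\int_J\int_K|u-v|^{2H-2}\dd u\dd v$ for all intervals $J$ and $K$. Hence, for $0\le\ell\le k$, almost surely,
\[
\|D^\ell U\|^2\propto\int_0^T\!\!\int_0^T\langle D^\ell g_u,D^\ell g_v\rangle\,|u-v|^{2H-2}\dd u\dd v\lesssim\left(\int_0^T\|D^\ell g_u\|^p\dd u\right)^{2/p}.
\]
Raise this to the power $p/2$, take expectations, sum over $\ell$, and apply \eqref{eq:meyer}.
\end{proof}

\end{document}
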